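\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\HH{{\bf H}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\so{{\mathfrak{so}}}
\def\cO{{\cal O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{\Large\bf Dynamics of the pseudo-group of local conformal maps on a closed analytic Lorentz manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Suppose that the local conformal maps of a closed connected real-analytic Lorentz manifold have a non-empty open orbit. In dimension $4$ we determine the Petrov types for which this orbit must be the whole manifold: it must for types I, II, D and O, and it need not for types III and N. The positive result extends to every dimension $n\geq 4$ under a pointwise condition on the Weyl tensor. The counterexamples extend to every indefinite signature in these dimensions.

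\section{Introduction}

A {\it local conformal map} of a pseudo-Riemannian manifold $(M,g)$ is a diffeomorphism between open subsets which multiplies $g$ by a positive function. These maps form a pseudo-group. When it has a single orbit, $g$ is called {\it locally conformally homogeneous}.

In dimension at least $3$ a conformal structure is rigid, so Gromov's open-dense orbit theorem applies: a dense orbit is open \cite{Gr,DG,Be}. The theorem says nothing about the complement of this orbit. Applications such as \cite{BFL} require the complement to be empty, and deciding when this happens is a basic problem of the theory (see \cite[Question 1.2]{F1}).

For Lorentz metrics and their local isometries, Dumitrescu \cite{Du} proved that an open orbit in a closed connected analytic $3$-manifold is the whole manifold. Local versions are studied in \cite{DM,F1}. Frances \cite{F1} obtained local homogeneity for smooth closed $3$-manifolds whose isometry group has a dense orbit. In the opposite direction, Dumitrescu and Guillot \cite{DGu} found affine connections on closed surfaces which are locally homogeneous on a proper open subset only. The recent work on conformal Lorentz structures in \cite{AG,LMZ,Me} takes homogeneity as a hypothesis.

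We study the problem for conformal Lorentz structures in dimension at least $4$. Both behaviours occur. In dimension $4$ they are separated by the algebraic type of the Weyl tensor, which is constant on each orbit.

\begin{theorem}\label{four}
Consider closed connected real-analytic Lorentz $4$-manifolds $M$ whose local conformal maps have a non-empty open orbit $\cO$.

i) If the Petrov type on $\cO$ is I, II, D or O, then $\cO=M$.

ii) For each of the types III and N, there is an example in which $\cO$ has this type, is dense, and is different from $M$.
\end{theorem}

Both parts come from statements valid in higher dimension. Call a Lorentzian Weyl tensor {\it non-parabolic} if no tensor in the closure of its $O(1,n-1)$-orbit is fixed by a non-trivial unipotent element of $O(1,n-1)$. In dimension $4$ this means type I, II or D (Lemma \ref{petrov}).

\begin{theorem}\label{main}
Let $(M,g)$ be a closed connected real-analytic manifold of dimension $n\geq4$ whose local conformal maps have a non-empty open orbit $\cO$. Assume that $g$ is Riemannian, or that $g$ is Lorentzian with non-parabolic Weyl tensor on $\cO$. Then $\cO=M$. Moreover, unless $g$ is conformally flat, its conformal class contains a metric preserved by all local conformal maps.
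\end{theorem}

For $A\in SL(2,\ZZ)$ with trace greater than $2$, let $T_A$ be the mapping torus of $A$ acting on the $2$-torus.

\begin{theorem}\label{examples}
Let $p,q\geq1$ and $n=p+q\geq4$. The manifold $T_A\times S^{n-3}$ carries a real-analytic metric of signature $(p,q)$ whose local conformal maps have exactly two orbits, a closed hypersurface and its complement. In Lorentz signature the Weyl tensor can be taken of type N on the open orbit. For $n=4$ it can also be taken of type III everywhere.
\end{theorem}

\begin{corollary}
Fix a signature $(p,q)$ with $p+q\geq4$. An open orbit of local conformal maps forces local conformal homogeneity on all closed connected analytic manifolds of this signature if and only if $pq=0$.
\end{corollary}

The conformal problem has a difficulty which is absent for isometries. The scalar invariants of a metric with an open isometry orbit are constant, by analyticity. Conformal scalar invariants are densities, and they may well vanish on the boundary of an open orbit. The invariant metric which they define then degenerates on this boundary.

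We do not classify the possible degenerations. Instead we attach to the local conformal vector fields a determinant $f$ which vanishes on the boundary, and we prove that the form $d\log f$ is zero. This form computes the divergence of invariant vector fields. Such fields may blow up at the boundary, but the boundedness of the Weyl tensor controls them just well enough to apply Stokes' formula.

The volume of a family of Killing fields, and the vanishing of a constant divergence, are both used in \cite{Du}. The second argument is also related to the obstruction of \cite{BL}. The new part here is the control at the boundary. Our examples combine three known ingredients: Lorentz metrics with a homothety having a fixed point \cite{Al}, Hopf quotients of polynomial metrics \cite{F2}, and a lattice of translations normalized by a homothety \cite{MN}.

These results do not settle the general question for pseudo-Riemannian metrics with a topologically transitive isometry group. In the conformal problem they leave open dimension $3$, the smooth category, and Weyl tensors in dimension at least $5$ which are parabolic but have a non-zero polynomial invariant.

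\section{Orbits of the pseudo-group of local conformal maps}

In this section and the next, $(M,g)$ and $\cO$ satisfy the hypotheses of Theorem \ref{main}. If the Weyl tensor $W$ vanishes on $\cO$, then it vanishes everywhere by analyticity. In that case $g$ is conformally flat and $\cO=M$. So we assume that $W\neq0$ on $\cO$.

We use three classical facts.

\begin{enumerate}
\item[(F1)] On a connected analytic conformal manifold of dimension at least $3$, the germs of conformal vector fields are analytic. They form a locally constant sheaf $\g$ of finite-dimensional Lie algebras \cite{Am,Gr}.
\item[(F2)] On a dense open set, the orbits of the pseudo-group are submanifolds whose tangent spaces are spanned by the values of local conformal vector fields \cite{Gr,Be,Pe}.
\item[(F3)] For an analytic metric, the map $X\mapsto(\nabla X)_x$ identifies the germs of Killing fields vanishing at $x$ with the elements of $\so(T_xM)$ which annihilate the curvature and all its covariant derivatives at $x$ \cite[Ch. VI, \S7]{KN}.
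\end{enumerate}

By (F1), the points at which the evaluation map $\g_x\to T_xM$ is onto form an open set. By (F2) this set meets $\cO$. Let $\Omega$ be one of its connected components meeting $\cO$. Any two points of $\Omega$ are related by a composition of local conformal flows, so $\Omega\subset\cO$. At a point of $\partial\Omega$ the evaluation map is not onto.

{\it We shall prove that $\partial\Omega$ is empty.}

A tensor field on $\Omega$, or on a connected double cover of $\Omega$, will be called {\it invariant} if it is preserved by all local conformal vector fields. Invariant functions are constant.

\subsection{Invariant theory}

Let $\langle\,,\rangle$ be the Minkowski product on $\RR^{1,n-1}$, and let $\HH$ be the hyperbolic space of future unit timelike vectors. Each $T\in\HH$ defines a Euclidean norm
$$\|v\|_T^2=\langle v,v\rangle+2\langle v,T\rangle^2,$$
which we extend to tensors.

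Take future null vectors $\ell,k$ with $\langle\ell,k\rangle=-1$, and put $T_0=(\ell+k)/\sqrt2$. Let $b_r$ be the boost which multiplies $\ell$ by $e^r$, multiplies $k$ by $e^{-r}$, and fixes $\{\ell,k\}^\perp$. Every tensor splits as $S=\sum S_j$ with $b_rS_j=e^{jr}S_j$. The summands are orthogonal for $\|\cdot\|_{T_0}$, so
\begin{equation}\label{weights}
\|S\|^2_{b_rT_0}=\sum_j e^{-2jr}\|S_j\|^2_{T_0}.
\end{equation}
In particular, the norms attached to two points of $\HH$ are comparable, with a constant depending only on their distance and on the order of the tensor.

The line $\RR\ell$ is {\it aligned} with a Weyl tensor $w$ if $w_j=0$ for all $j<0$. Equivalently, $\|w\|_T$ is bounded on a geodesic ray of $\HH$ ending at $\RR\ell$, so the condition does not depend on $k$. These lines are the multiple Weyl aligned null directions of \cite{CMPP}.

Let $E$ be a timelike line or a Lorentzian plane, and let $F=E^\perp$. Write $T=T_E+T_F$, and define the {\it tilt} of $T$ by
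$$\tau(T)=\sqrt{-\langle T_E,T_E\rangle}=\sqrt{1+\langle T_F,T_F\rangle}.$$
It is the hyperbolic cosine of the distance from $T$ to $T_E/\tau(T)$, the nearest point of $\HH\cap E$. Direct computation gives
\begin{equation}\label{tilt1}
\|v\|_T^2\leq 2\,|\langle v,v\rangle|\,\tau(T)^2
\quad\mbox{if $v\in F$, or if $v\in E$ and $\dim E=1$,}
\end{equation}
\begin{equation}\label{tilt2}
\|v_1\|_T\,\|v_2\|_T=|\langle v_1,v_2\rangle|\,\tau(T)^2
\quad\mbox{if $v_1,v_2$ are null and span $E$.}
\end{equation}
For the second identity, use $\|v_i\|_T=\sqrt2\,|\langle v_i,T\rangle|$ and
$\langle T_E,T_E\rangle=2\langle T,v_1\rangle\langle T,v_2\rangle/\langle v_1,v_2\rangle$.

\begin{lemma}\label{growth}
To each non-parabolic Weyl tensor $w$ one can attach, equivariantly under $O(1,n-1)$, a timelike line or a Lorentzian plane $E$ such that
$$\tau(T)\leq C\,\|w\|_T\qquad\mbox{for all }T\in\HH,$$
where $C$ depends only on the orbit of $w$.
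\end{lemma}

\begin{proof}
Suppose first that no null line is aligned with $w$. Fix $T_0$, and let $\ell$ run over the sphere of null vectors with $\langle\ell,T_0\rangle=-1/\sqrt2$, taking $k=\sqrt2\,T_0-\ell$. The continuous function $\sum_{j<0}\|w_j\|^2_{T_0}$ of $\ell$ is positive, hence bounded below. By (\ref{weights}), $\|w\|_T\geq c\,e^{d(T,T_0)}$ with $c>0$. The same formula shows that $T\mapsto\|w\|_T^2$ is strictly convex along geodesics. It therefore has a unique minimum. We take $T_0$ to be this minimum and put $E=\RR T_0$.

Now suppose that $\RR\ell$ is aligned, and choose any $k$. Then $w=w_0+w_1+w_2$, and $w_0=\lim_{r\to+\infty}b_{-r}w$ lies in the closure of the orbit of $w$. For $\nu\in\{\ell,k\}^\perp$, consider the nilpotent element
$$N_\nu(v)=\langle v,\nu\rangle\ell-\langle v,\ell\rangle\nu$$
of $\so(1,n-1)$. It raises weights by one. Since $w$ is non-parabolic, $w_0\neq0$ and the linear map $\nu\mapsto N_\nu w_0$ is injective. Moreover
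$$e^{-N_\nu}w=w_0+(w_1-N_\nu w_0)+(\mbox{terms of weight }2).$$

The null lines other than $\RR\ell$ are the lines $\RR e^{N_\nu}k$. Hence there is exactly one choice of the line $\RR k$ for which $w_1$ is orthogonal, for $\|\cdot\|_{T_0}$, to all the tensors $N_\nu w_0$. This condition is unaffected by rescaling the pair $(\ell,k)$, because boosts act by scalars in weight one. Make this choice, and put $E=\RR\ell\oplus\RR k$.

Every $T\in\HH$ can be written $T=e^{N_\nu}b_rT_0$, and then $T_F=e^{-r}\nu/\sqrt2$. Keeping only the weights $0$ and $1$, we get
\begin{align*}
\|w\|_T^2=\|b_{-r}e^{-N_\nu}w\|_{T_0}^2
&\geq\|w_0\|_{T_0}^2+e^{-2r}\|w_1-N_\nu w_0\|_{T_0}^2\\
&\geq c\,\bigl(1+e^{-2r}\langle\nu,\nu\rangle\bigr)\ \geq\ c\,\tau(T)^2.
\end{align*}

It remains to see that $E$ does not depend on the choice of the aligned line. By this inequality, $\tau$ is bounded on any ray ending at an aligned line. So every aligned line is contained in $E$. If there are two of them, $E$ is their span.
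\end{proof}

\begin{lemma}\label{petrov}
For $n=4$, a Weyl tensor is non-parabolic if and only if its Petrov type is I, II or D.
\end{lemma}

\begin{proof}
Identify Weyl tensors with complex binary quartics, and the identity component of $O(1,3)$ with $PSL(2,{\bf C})$. The types III, N and O are the quartics which are zero or have a root of multiplicity at least $3$. Their orbits have $0$ in their closure, so they are parabolic.

For the other types, one of the two basic invariants of the quartic is non-zero. This remains true on the closure of the $O(1,3)$-orbit. On the other hand, a quartic fixed by a non-trivial unipotent element is the fourth power of a linear form, and both invariants vanish on it.
\end{proof}

We return to $M$. For $x\in\Omega$, the orbit of $W_x$ under the orthogonal group does not have $0$ in its closure. By the real Hilbert--Mumford theorem \cite{Bi}, there is then a homogeneous invariant polynomial $I$, of degree $m>0$, with $I(W_x)\neq0$. Evaluating $I$ in $g$-orthonormal frames gives an analytic function $I(W)$ on $M$. Put
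$$\rho=|I(W)|^{1/2m},\qquad g_0=\rho^2g.$$
The function $\rho$ is continuous, hence bounded. The metric $g_0$ is analytic on the open set $\{\rho>0\}$, which contains $\Omega$. It depends only on the conformal class, so all local conformal maps preserve it.

In the Lorentz case, Lemma \ref{growth} gives an invariant orthogonal splitting $T\Omega=E\oplus F$. It is smooth because $\g$ acts transitively. Fix a smooth timelike line field on $M$. Reversing the signs of $g$ and $g_0$ along it gives Riemannian norms $|\cdot|$ on $M$ and $\|\cdot\|$ on $\{\rho>0\}$. Let $\tau$ be the tilt of this line field, a function on $\Omega$. In the Riemannian case we use the norms of $g$ and $g_0$, and we put $E=0$, $F=T\Omega$ and $\tau=1$.

For a vector $v$, a covector $\alpha$, and the $(3,1)$-tensor $W$, we have
$$\|v\|=\rho|v|,\qquad\|\alpha\|=\rho^{-1}|\alpha|,\qquad\|W\|=\rho^{-2}|W|.$$
The volume densities of $g_0$ and $g$ satisfy $dv_0=\rho^n\,dv$. In particular $\Omega$ has finite $g_0$-volume.

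The triples $(T_xM,g_0,W_x)$, for $x\in\Omega$, are all isomorphic, and $|W|$ is bounded on $M$. So Lemma \ref{growth} gives the basic estimate
\begin{equation}\label{basic}
\tau\leq C\rho^{-2}\qquad\mbox{on }\Omega.
\end{equation}
Here and below, $C$ denotes a constant which does not depend on the point.

\section{Dynamics of conformal vector fields}

On $\Omega$, the sections of $\g$ are the Killing fields of $g_0$. Let $\h_x\subset\g_x$ be the isotropy algebra at $x\in\Omega$. Its dimension is $d=\dim\g-n$. Let $B$ be the Killing form of $\g$.

\begin{lemma}\label{isotropy}
The restriction of $B$ to $\h_x$ is non-degenerate.
\end{lemma}

\begin{proof}
The algebra $\h_x$ embeds in $\so(E_x)\oplus\so(F_x)$. The first summand is zero or is generated by a boost, and the second is compact. A tensor annihilated by the sum of a boost and a commuting infinitesimal rotation is annihilated by each of them. So (F3) gives $\h_x={\mathfrak a}\oplus{\mathfrak k}$, with ${\mathfrak a}\subset\so(E_x)$ and ${\mathfrak k}\subset\so(F_x)$.

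Since $\g_x/\h_x\simeq T_xM$, the restriction of $B$ is the sum of the Killing form of $\h_x$ and the trace form of its action on $T_xM$. It is therefore positive definite on $\mathfrak a$ and negative definite on $\mathfrak k$, and these two subalgebras are orthogonal.
\end{proof}

Let $U$ be a coordinate ball of $M$, and let $X_1,\dots,X_{n+d}$ be a basis of $\g(U)$. Define $Q$ to be the coefficient of $t^d$ in
$$\det\bigl(g(X_i,X_j)+t\,B(X_i,X_j)\bigr)_{1\leq i,j\leq n+d},$$
and put
$$f=\rho^n|Q|^{1/2},\qquad\Phi=f^{4m}=I(W)^{2n}\,Q^{2m}.$$
The function $\Phi$ is analytic on the whole of $U$. A change of basis multiplies $f$ by a positive constant. Thus $f$ is a continuous section of a flat real line bundle $\cal L$ over $M$, namely the bundle of densities on $\g$.

\begin{proposition}\label{modular}
i) The section $f$ is positive on $\Omega$ and vanishes on $\partial\Omega$.

ii) The one-form $\delta=d\log f$ on $\Omega$ is invariant.

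iii) If $V$ is an invariant vector field, its divergence with respect to $g_0$ is the constant $\delta(V)$.
\end{proposition}

\begin{proof}
i) At a point of $\partial\Omega$, the matrix $(g(X_i,X_j))$ has rank less than $n$. The determinant is then divisible by $t^{d+1}$, so $Q=0$. At $x\in\Omega$, choose the basis so that its last $d$ elements span $\h_x$. Then
\begin{equation}\label{adapted}
f(x)=dv_0(X_1,\dots,X_n)(x)\cdot\bigl|\det\bigl(B(X_i,X_j)\bigr)_{i,j>n}\bigr|^{1/2},
\end{equation}
which is positive by Lemma \ref{isotropy}.

ii) The coefficient $Q$ is homogeneous of degree $n$ in $g$. So $f^2$ is the absolute value of the coefficient of $t^d$ in $\det G_t$, where $G_t=(g_0(X_i,X_j)+tB(X_i,X_j))$. Let $X\in\g(U)$, and let $P$ be the matrix of $\ad X$. Since $X$ is a Killing field of $g_0$ and $B$ is ad-invariant, the derivative of $G_t$ along $X$ is $P^{\top}G_t+G_tP$. Hence $\delta(X)=\tr\ad X$. This is a constant and $\delta$ is closed, so $L_X\delta=0$.

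iii) The local flow of $V$ preserves each $X_i$. Hence the last $d$ fields vanish along the orbit of $x$, and (\ref{adapted}) holds along this orbit with the same basis. Differentiating it gives $V\cdot\log f=\dive V$. The function $\delta(V)$ is invariant, hence constant.
\end{proof}

Choose a smooth norm on $\cal L$, and put $u=-\log|f|$. This function is bounded below on $\Omega$, and the sets $\{u\leq L\}\subset\Omega$ are compact. We have
$$du=\beta-\delta,$$
where $\beta$ is a smooth one-form on the whole of $M$, coming from the choice of the norm.

\begin{lemma}\label{analytic}
i) For $L\geq1$ we have $\displaystyle\int_{\{u\leq L\}}|\delta|\,dv\leq CL$.

ii) If $\delta\neq0$, then $|\delta|$ has a positive lower bound on $\Omega$.
\end{lemma}

\begin{proof}
i) Cover $M$ by finitely many closed cubes in analytic coordinates, each contained in a ball on which $\Phi$ is defined. On each cube $\delta=\frac1{4m}d\log\Phi$, the function $\Phi$ is bounded above, and $u\leq L$ implies $\Phi\geq e^{-CL}$.

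The fibres of a relatively compact semianalytic family have a uniformly bounded number of connected components \cite[\S3]{BM}. Apply this to the zeros of a partial derivative of $\Phi$. It follows that each segment of the cube parallel to a coordinate axis splits into a uniformly bounded number of intervals on which $\Phi$ is monotone. On each such interval, the variation of $\log\Phi$ over the part where $\Phi\geq e^{-CL}$ is at most a constant times $L$. Now apply Fubini's theorem to each partial derivative.

ii) A non-zero invariant form vanishes nowhere on $\Omega$. Near a point of $\partial\Omega$, the \L ojasiewicz inequality \cite[\S6]{BM} gives $|d\Phi|\geq c\,\Phi^{\vartheta}$, with $c>0$ and $\vartheta<1$. Thus $|\delta|$ tends to infinity at $\partial\Omega$. The assertion follows from the compactness of $\overline\Omega$.
\end{proof}

The next proposition is the version of Stokes' formula that we need.

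\begin{proposition}\label{stokes}
Let $V$ be an invariant vector field on $\Omega$ or on a connected double cover of $\Omega$. Suppose that for every $\epsilon>0$ there is a constant $C_\epsilon$ such that
$$\rho^n|V|\leq C_\epsilon+\epsilon|\delta|.$$
Then $\delta(V)=0$.
\end{proposition}

\begin{proof}
Put $c=\delta(V)$. Take a smooth function $\chi:\RR\to[0,1]$ which equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. The field $\chi(u/L)V$ has compact support, so its divergence has integral zero. By Proposition \ref{modular} this reads
$$c\int\chi(u/L)\,dv_0=\frac1L\int\chi'(u/L)\,\bigl(c-\beta(V)\bigr)\,\rho^n\,dv.$$
As $L\to\infty$, the integral on the left tends to the total $g_0$-volume, which is finite and positive. Since $\rho$ and $\beta$ are bounded, Lemma \ref{analytic} bounds the absolute value of the right-hand side by
$$\frac CL\int_{\{u\leq L\}}\bigl(1+\rho^n|V|\bigr)\,dv\leq\frac{C(1+C_\epsilon)}{L}+C\epsilon.$$
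Let $L\to\infty$ and then $\epsilon\to0$. We obtain $c=0$.
\end{proof}

From now on $V$ denotes the invariant vector field which is $g_0$-dual to $\delta$. Thus $\|V\|=\rho^{-1}|\delta|$.

\begin{proposition}\label{inE}
The field $V$ is tangent to $E$. If $\dim E\leq1$, then $V=0$.
\end{proposition}

\begin{proof}
The component $V_F$ is invariant, so its $g_0$-length is constant. By (\ref{tilt1}) and (\ref{basic}),
$$\rho^n|V_F|=\rho^{n-1}\|V_F\|\leq C\rho^{n-1}\tau\leq C\rho^{n-3}.$$
This is bounded, so Proposition \ref{stokes} gives $g_0(V_F,V_F)=\delta(V_F)=0$. Since $g_0$ is definite on $F$, we get $V_F=0$. If $E$ is a line, the same argument applies to $V_E$.
\end{proof}

Suppose now that $V\neq0$. Then $E$ is a Lorentzian plane containing $V$, and $g_0(V,V)$ is constant. We rule out in turn the cases where this constant is zero and non-zero.

\subsection{The null case}

Assume that $g_0(V,V)=0$. There is a unique null section $V'$ of $E$ with $g_0(V,V')=1$, and it is invariant. By (\ref{tilt2}),
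$$\|V'\|=\frac{\tau^2}{\|V\|}=\frac{\rho\,\tau^2}{|\delta|}.$$
Using (\ref{basic}) and Lemma \ref{analytic} ii), we find
$$\rho^n|V'|=\frac{\rho^n\tau^2}{|\delta|}\leq C\rho^{n-4}.$$
This is bounded because $n\geq4$. Proposition \ref{stokes} gives $\delta(V')=0$, whereas $\delta(V')=g_0(V,V')=1$. This case is therefore impossible.

\subsection{The non-null case}

Assume that $g_0(V,V)=2c\neq0$. Pass, if necessary, to the connected double cover of $\Omega$ on which the two null lines of $E$ can be labelled. Write $V=V_1+V_2$ along these lines. The fields $V_1,V_2$ are invariant, and
$$\delta(V_1)=\delta(V_2)=g_0(V_1,V_2)=c.$$

By (\ref{tilt2}), the smaller of $\|V_1\|$ and $\|V_2\|$ is at most $\sqrt{|c|}\,\tau$. The larger is then at most $\|V\|+\sqrt{|c|}\,\tau$. With (\ref{basic}) this gives, for $i=1,2$,
\begin{equation}\label{small}
\rho^n|V_i|\leq\rho^{n-2}|\delta|+C\rho^{n-3}.
\end{equation}
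This estimate is sufficient where $\rho$ is small. Elsewhere we use the derivatives of the curvature.

\begin{lemma}\label{bounded}
After exchanging $V_1$ and $V_2$ if necessary, $|V_1|$ is bounded on the set where $\rho\geq\eta$, for every $\eta>0$.
\end{lemma}

\begin{proof}
The isotropy algebra $\h_x$ annihilates $V_x$, so it does not contain the boost of $E_x$. By (F3), some covariant derivative $S$ of the curvature of $g_0$, possibly of order zero, is not annihilated by this boost. Decompose $S=\sum S_j$ under the boosts of $E$, with the convention that $V_1$ has weight $1$. After exchanging the labels if necessary, $S_j\neq0$ for some $j>0$.

Formula (\ref{weights}), applied to $S$ and to $V_1$, gives
$$\|V_1\|_{T'}^{\,j}\leq C\,\|S\|_{T'}$$
for every $g_0$-unit timelike vector $T'\in E$. The constant does not depend on the point, since $S$, $V_1$ and $V_2$ are invariant.

The set $\{\rho\geq\eta\}$ is a compact subset of the domain of $g_0$, so $\|S\|$ is bounded on it. At the points of $\Omega$ in this set, $\tau$ is bounded by (\ref{basic}). Take for $T'$ the normalized projection to $E$ of our fixed timelike line field. Then $\|\cdot\|_{T'}$ and $\|\cdot\|$ are uniformly comparable. Hence $\|V_1\|$ is bounded there, and so is $|V_1|$.
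\end{proof}

Apply (\ref{small}) where $\rho<\eta$ and Lemma \ref{bounded} where $\rho\geq\eta$. We obtain
$$\rho^n|V_1|\leq C_\eta+\eta^{n-2}|\delta|$$
for every $\eta>0$. Proposition \ref{stokes} now gives $c=\delta(V_1)=0$, a contradiction.

\begin{proof}[Proof of Theorem \ref{main}]
We have shown that $\delta=0$. Suppose that there is a point $x\in\partial\Omega$, and let $U$ be a coordinate ball around it. The analytic function $\Phi$ is locally constant and positive on the non-empty open set $U\cap\Omega$. It is therefore a positive constant on $U$. This contradicts $\Phi(x)=0$.

So $\Omega$ is both open and closed, and $\Omega=\cO=M$. In particular $\rho$ vanishes nowhere, and $g_0$ is the required metric.
\end{proof}

Theorem \ref{four} i) follows from this and Lemma \ref{petrov}, type O being the conformally flat case.

\section{Closed manifolds with two orbits}

We now prove Theorem \ref{examples}, which contains Theorem \ref{four} ii). In this section $(u,y,x,z,v)$ are coordinates on $\RR^n$, with $z\in\RR^{n-4}$. Consider the metrics
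\begin{align*}
g_{\rm N}&=2\,du\,dv+x^4du^2+dx^2\pm dy^2+\sum_i\pm\,dz_i^2,\\
g_{\rm III}&=2\,du\,(dv+x^2dy)+dx^2+dy^2\qquad(n=4).
\end{align*}
The signs in $g_{\rm N}$ are arbitrary. Up to an overall sign, this gives every indefinite signature in dimension $n\geq4$.

Let $\tilde g$ be either metric. It is preserved by the translations in $u$, $y$, $z$, $v$, and by the reflection $x\mapsto-x$. For $\mu>0$, the map
$$h_\mu(u,y,x,z,v)=(\mu^{-1}u,\ \mu y,\ \mu x,\ \mu z,\ \mu^3v)$$
satisfies $h_\mu^*\tilde g=\mu^2\tilde g$. The group generated by all these maps is transitive on $\{x=0\}$ and on $\{x\neq0\}$.

The point of the construction is that $h_\mu$ preserves area in the $(u,y)$-plane and, for $\mu>1$, expands all the other coordinates. Let $\lambda^{-1}<\lambda$ be the eigenvalues of $A$. In an eigenbasis of $A$, the lattice $\ZZ^2$ becomes a lattice $\Lambda$ of the $(u,y)$-plane which is preserved by $h_\lambda$. Put
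$$\widehat M=\{(x,z,v)\neq0\},\qquad\Gamma=\Lambda\rtimes\langle h_\lambda\rangle,\qquad
R=\bigl((x^2+|z|^2)^3+v^2\bigr)^{1/6},$$
where $|z|$ is the Euclidean norm.

The function $R$ is positive and analytic on $\widehat M$, and $R\circ h_\mu=\mu R$. The dilations $h_\mu$ identify the space of non-zero $(x,z,v)$ with $(0,\infty)\times S^{n-3}$, the first coordinate being $R$. In this description $\Gamma$ acts trivially on $S^{n-3}$. On $\RR^2\times(0,\infty)$ it acts freely and properly, with quotient $T_A$. Thus
$$M=\widehat M/\Gamma\simeq T_A\times S^{n-3}$$
is a closed analytic manifold. The metric $R^{-2}\tilde g$ is $\Gamma$-invariant, so it descends to an analytic metric $g$ on $M$.

The set $\{x=0\}$ projects to a closed hypersurface $\Sigma\subset M$. The transformations listed above induce local conformal maps of $M$. So each of $\Sigma$ and $M\setminus\Sigma$ lies in a single orbit. It remains to compute the Weyl tensors and to show that these two orbits are distinct.

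\subsection{Type N}

Write $g_{\rm N}=2\,du\,dv+H\,du^2+\gamma$, where $H=x^4$ and $\gamma$ is the flat metric in the variables $(x,y,z)$. This is a pp-wave. Up to the symmetries of the Weyl tensor and the sign convention, its only non-zero Weyl components are
$$W_{uiuj}=-\frac12\Bigl(\partial_i\partial_jH-\frac{\Delta_\gamma H}{n-2}\,\gamma_{ij}\Bigr)
=-6x^2\Bigl(dx^2-\frac{\gamma}{n-2}\Bigr)_{ij}.$$
Since $n-2\geq2$, the last bracket is non-zero. So $W$ vanishes exactly on $\Sigma$, and the two orbits are distinct. In Lorentz signature, $W$ has type N on $M\setminus\Sigma$.

\subsection{Type III}

Write $g_{\rm III}=2\,du\,(dv+\alpha)+\gamma$, with $\alpha=x^2dy$ and $\gamma=dx^2+dy^2$. The field $\partial_v$ is Killing and its dual form $du$ is closed, so it is parallel. The hypersurfaces $u={\rm const}$ are totally geodesic, and the curvature vanishes when all four arguments are tangent to them. Hence the Weyl tensor has type III, N or O, and is aligned with $\partial_v$.

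The mixed Ricci component is ${\rm Ric}_{uy}=-\frac12\partial_x^2(x^2)=-1$. The curvature vanishes on $\partial_v$ and the scalar curvature is zero, so $W_{uvuy}=\pm\frac12{\rm Ric}_{uy}\neq0$. The type is therefore III at every point, and $\RR\partial_v$ is the only aligned line.

\begin{lemma}
Every local conformal vector field of $g_{\rm III}$ is tangent to $\{x=0\}$.
\end{lemma}

\begin{proof}
Such a field $X$ preserves the line field $\RR\partial_v$ and its orthogonal $\ker du$. Locally it has the form
$$X=a(u)\,\partial_u+\xi+b\,\partial_v,\qquad\xi=\xi^x\partial_x+\xi^y\partial_y,$$
with $\xi$ independent of $v$. Let $d_s$ and $L_\xi$ denote the exterior and Lie derivatives in the variables $(x,y)$. The equation $L_Xg_{\rm III}=2\sigma g_{\rm III}$ implies
$$L_\xi\gamma=2\sigma\gamma,\qquad a'+\partial_vb=2\sigma,$$
\begin{equation}\label{mixed}
d_sb+L_\xi\alpha+(a'-2\sigma)\alpha+\gamma(\partial_u\xi,\cdot)=0.
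\end{equation}

The first equation shows that $\sigma$ does not depend on $v$. Differentiating (\ref{mixed}) in $v$ gives $d_s\partial_vb=0$. By the second equation, $\sigma$ is then a function of $u$ alone. So $\xi$ is an infinitesimal similarity for each $u$:
$$\xi=\sigma(x\partial_x+y\partial_y)+\omega(x\partial_y-y\partial_x)+\beta_1\partial_x+\beta_2\partial_y,$$
where $\omega,\beta_1,\beta_2$ are functions of $u$.

Apply $d_s$ to (\ref{mixed}). Since $d_s\alpha=2x\,dx\wedge dy$, we obtain
$$\xi^x+a'x+\omega'=0.$$
The coefficient of $y$ in this identity gives $\omega=0$. Therefore $\xi^x=-a'x$, which vanishes on $\{x=0\}$.
\end{proof}

The local conformal vector fields span the tangent space at the points of $M\setminus\Sigma$. By the lemma, they do not span it at the points of $\Sigma$. The two orbits are thus distinct, and Theorem \ref{examples} is proved.

\medskip

In both examples the polynomial invariants of $W$ vanish identically. The open orbit does carry a locally homogeneous metric in the conformal class, namely $x^{-2}\tilde g$. Its volume is infinite, so the argument of Proposition \ref{stokes} does not apply.

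Each point of $\Sigma$ is a zero of a local conformal vector field with non-zero conformal distortion, obtained by conjugating the generator of $h_\mu$ by a translation. By \cite[Corollary 1.3]{DFMPZ}, a globally defined conformal vector field on a closed analytic Lorentz manifold which is not conformally flat has no such zero. Our examples show that this statement does not extend to local fields.

\medskip

{\small
\noindent Keywords: conformal Lorentz structures, rigid geometric structures, local homogeneity, Weyl tensor.

\noindent Mathematics Subject Classification: 53C18, 53C50, 53B30, 53A55.

}

\end{document}
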